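\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\head}[1]{\par\vspace{.4cm}\textbf{#1:}\ }

\begin{document}

\title[Ray lengths in the full rectangular Gilbert tessellation]{The exact ray--length distribution in the full Gilbert tessellation with rectangular cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the full rectangular Gilbert tessellation, horizontal and vertical lines grow in both directions from Poisson seeds until they are blocked. Exact ray--length results have so far been confined to the simpler half--Gilbert model. We find the ray--length distribution of the full model, for every proportion of horizontal seeds, as an explicit integral of functions whose Laplace transforms are ratios of Hermite functions. We also explain the near coincidence, observed by Burridge, Cowan and Ma, between the full model at intensity $\lambda$ and the half model at intensity $2\lambda$. The ray length in the first is stochastically dominated by that in the second, and the two have exactly the same exponential decay rate, which is given by the real zero of a parabolic cylinder function.
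\end{abstract}

\maketitle

\section{Introduction}

Let seeds be scattered in the plane as a Poisson process of intensity $\lambda$. Independently of everything else, a seed is of type $H$ with probability $q\in(0,1)$ and of type $V$ with probability $p=1-q$. At time zero each $H$ seed sends out rays to the east and west, and each $V$ seed sends out rays to the north and south. Rays grow at unit speed and stop on meeting a line that is already present. The result is the \emph{full} rectangular version of Gilbert's tessellation \cite{gil}, first studied by Mackisack and Miles \cite{mm}. They regarded the blocking effects as apparently intractable, and used simulation and a mean field approximation.

Burridge, Cowan and Ma \cite{bcm} studied the \emph{half} model, in which east--growing rays interact only with south--growing ones, and west only with north. They found the first two moments of its ray length when $q=\frac12$, and the first moment for all $q$. Burridge and Cowan later obtained the moment generating function \cite{bc13} and developed the half model further \cite{bc16}. For the full model with $q=\frac12$, the paper \cite{bcm} gives four Taylor coefficients of the distribution function and the simulated mean $1.467535/\sqrt\lambda$. It also reports that the full model at intensity $\lambda$ and the half model at intensity $2\lambda$ have almost, but not exactly, the same ray--length distribution. More recently Ewers and Turova \cite{et} proved upper and lower exponential bounds, with separate exponents, for the tail of the segment length in the full model with $q=\frac12$. They describe the length distribution as the central open question. We determine that distribution here.

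Write $\bL$ and $L$ for the final length of a typical horizontal ray in the full and half models respectively, and put
\[
\bS_\lambda(\ell)=\Pr\{\bL>\ell\},\qquad S_\lambda(\ell)=\Pr\{L>\ell\}.
\]
Results for vertical rays follow by exchanging $p$ and $q$. Let $D_\nu$ be the parabolic cylinder function and $\He_\nu(x)=e^{x^2/4}D_\nu(x)$ the Hermite function. Our building block is the entire function $g_q(t,z)$ determined by
\begin{equation}\label{lap}
\int_0^\infty e^{-st}g_q(t,z)\,dt=\frac{\He_{q-1}(s+z)}{\He_q(s)},\qquad s>0,\ z\ge0.
\end{equation}
It comes from the half model, where $S_\lambda(\ell)=g_q(\sqrt\lambda\,\ell,0)$. Its power series is given in (\ref{pde}) below. With $g_q'$ denoting the derivative in the second argument, define for $r\geq0$ the affine operator
\begin{equation}\label{K}
(K_{q,r}f)(t)=g_q(t,2r)+\int_0^t e^{-2ru-u^2}\,g_q'(t-u,2r+2u)\,f(u)\,du .
\end{equation}
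We use three functions of $t$, whose dependence on $r$ is suppressed:
\[
A_z=g_q(\cdot,z),\qquad B_z=K_{q,r}\,g_p(\cdot,z),\qquad C_z=K_{q,r}K_{p,r}\,g_q(\cdot,z).
\]

\begin{theorem}\label{main}
For every $q\in(0,1)$ we have $\bS_\lambda(\ell)=\bS_2(\ell\sqrt{\lambda/2})$, and
\begin{equation}\label{formula}
\bS_2(\ell)=e^{-4\ell^2}+2\int_0^\ell e^{-4r^2}\int_0^{2r}
\bigl[qA_zC_{2r}+qA_{2r}C_z+pB_zB_{2r}\bigr](\ell-r)\,dz\,dr .
\end{equation}
\end{theorem}

The mean is $\int_0^\infty\bS_\lambda(\ell)\,d\ell$, and the other moments follow in the same way. Our second result compares the two models.

\begin{theorem}\label{comp}
Let $-\theta$ be the unique real zero of $D_q$; it is negative.
\begin{itemize}
\item[(a)] $\bS_\lambda(\ell)\le S_{2\lambda}(\ell)$ for all $\ell\geq 0$.
\item[(b)] As $\ell\to\infty$,
\[
\bS_\lambda(\ell)\sim\kappa_q\,e^{-\theta\sqrt{2\lambda}\,\ell},\qquad
S_{2\lambda}(\ell)\sim q^{-1}e^{-\theta\sqrt{2\lambda}\,\ell},
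\]
where $\kappa_q\in(0,1/q]$ is given by (\ref{kappa}).
\item[(c)] When $q=\frac12$ (so that $\theta\approx0.765$),
\[
\sqrt{\frac2\lambda}\ \le\ \E(\bL)\ \le\ \frac{\pi}{\sqrt{2\lambda}\,\Gamma(\frac34)^2}.
\]
\end{itemize}
\end{theorem}

Part (c) says that the approximations proposed in \cite{mm} and \cite{bcm} are true lower and upper bounds.

Section \ref{half} collects what we need about $g_q$. The main new step is in Section \ref{block}. There we cut the plane into four quadrants and show that each affects its neighbour through a single number. These numbers pass round the origin in a cycle, and the seed nearest the origin breaks the cycle. Theorem \ref{main} is proved in Section \ref{dist} and Theorem \ref{comp} in Section \ref{coin}. The Appendix turns (\ref{formula}) into a recurrence, which reproduces the coefficients found in \cite{bcm}.

\section{Live zones and the half--Gilbert model}\label{half}

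This section recasts the `live zone' construction of \cite{bcm} in terms of minimal points. Formula (\ref{lap}) is a compact form of the generating function in \cite{bc13}, and we include a short derivation. Minimal points of planar samples have their own literature \cite{bhlt}, and the `tops' of \cite{et} are a related device.

\head{Minimal points in a trapezium}
Take a Poisson process of unit intensity in the $(u,v)$--plane, marked $H$ or $V$ as above. Say that $s'$ \emph{precedes} $s$, written $s'\prec s$, if both coordinates of $s'$ are smaller than those of $s$. For $t,z\ge0$ let
\[
\Delta(t,z)=\{(u,v):\ 0<u\le t,\ -u<v<z\}.
\]
We \emph{define} $g_q(t,z)$ as the probability that every minimal point of the process restricted to $\Delta(t,z)$ has type $H$, and will then prove (\ref{lap}). Increasing $t$ or $z$ adds no predecessor to a point already present. So $g_q$ is non--increasing in both arguments.

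The leftmost point $(u,v)$ is minimal. The later points that it does not precede lie in a translate of $\Delta(t-u,u+v)$. Conditioning on this point gives
\begin{equation}\label{volt}
g_q(t,z)=e^{-zt-t^2/2}+q\int_0^te^{-zu-u^2/2}\int_0^{z+u}g_q(t-u,y)\,dy\,du .
\end{equation}
Solve (\ref{volt}) by iteration, allowing complex $t,z$ and integrating along straight segments. On $|t|+|z|\le R$ the $n$th term is at most $M^{n+1}|t|^n/n!$, for some $M=M(R)$. Hence the bounded solution is unique and extends to an entire function.

The equation for the conditional density in the Appendix of \cite{bcm}, taken with $\lambda=1$ and integrated over $(t,\infty)$, is exactly (\ref{volt}). Therefore $S_\lambda(\ell)=g_q(\sqrt\lambda\,\ell,0)$.

Define the operator
\[
(\cL_q\varphi)(z)=\varphi'(z)-z\varphi(z)+q\int_0^z\varphi(y)\,dy .
\]
Substituting $u\mapsto t-u$ in (\ref{volt}) and applying $\partial_t-\partial_z$, we obtain
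\begin{equation}\label{pde}
\partial_tg_q=\cL_qg_q,\qquad\text{so that}\qquad g_q(t,z)=\sum_{n\ge0}(\cL_q^n1)(z)\,\frac{t^n}{n!}.
\end{equation}

\head{The Laplace transform}
We use the following standard facts \cite[Chapter 12]{nist}. The function $\He_\nu$ is entire, and
\begin{gather*}
\He_\nu'=\nu\,\He_{\nu-1},\qquad \He_{\nu+1}(x)=x\,\He_\nu(x)-\He_\nu'(x),\\
\He_{q-1}(x)=\frac1{\Gamma(p)}\int_0^\infty t^{-q}e^{-xt-t^2/2}\,dt,\qquad
\He_q(0)=\frac{2^{q/2}\sqrt\pi}{\Gamma(p/2)} .
\end{gather*}
Also $\He_\nu(x)=x^\nu(1+O(|x|^{-2}))$ as $|x|\to\infty$ with $|\arg x|\le2\pi/3$. The two identities in the first line give, with $\cL_q$ acting on $z$,
\begin{equation}\label{res}
(s-\cL_q)\,\He_{q-1}(s+z)=\He_q(s).
\end{equation}

Fix $s>0$. By (\ref{volt}), the left side of (\ref{lap}) is a bounded solution on $z\geq0$ of
\[
\varphi(z)=\int_0^\infty e^{-(s+z)u-u^2/2}\Bigl[1+q\int_0^{z+u}\varphi(y)\,dy\Bigr]du .
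\]
So is the right side of (\ref{lap}), because for that choice of $\varphi$ equation (\ref{res}) says that the integrand equals $-\partial_u[e^{-(s+z)u-u^2/2}\varphi(z+u)]$. The linear part of the equation has supremum norm at most $q<1$. The bounded solution is therefore unique, and (\ref{lap}) is proved.

\begin{lemma}\label{tail}
The function $\He_q$ has exactly one real zero, $-\theta<0$. Put
\[
\chi(z)=\frac{\He_{q-1}(z-\theta)}{q\,\He_{q-1}(-\theta)}>0 .
\]
Then $\cL_q\chi=-\theta\chi$, and $e^{\theta t}g_q(t,z)\to\chi(z)$ as $t\to\infty$ for each $z\geq0$. Moreover $e^{\theta t}g_q(t,z)$ is bounded on $t,z\ge0$.
\end{lemma}

\begin{proof}
Integrating $\He_q'=q\,\He_{q-1}$ gives
\[
\He_q(s)=\He_q(0)+\frac q{\Gamma(p)}\int_0^\infty(1-e^{-st})\,t^{-1-q}e^{-t^2/2}\,dt .
\]
On the real line this is positive at $0$, has positive derivative, and tends to $-\infty$ as $s\to-\infty$. So there is one real zero, and it is negative and simple. The formula also shows that $\operatorname{Re}\He_q(s)>\He_q(\operatorname{Re}s)$ for non--real $s$. Hence there is no other zero with $\operatorname{Re}s\ge-\theta$. By the asymptotic formula for $\He_q$, the same is true on $\operatorname{Re}s\ge-\theta-\varepsilon$ for some $\varepsilon\in(0,1)$.

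For fixed $z$, the right side of (\ref{lap}) has residue $\chi(z)$ at $-\theta$, and equals $s^{-1}+O(|s|^{-2})$ for large $s$ in this half--plane. Thus
\[
g_q(t,z)-\chi(z)e^{-\theta t}-(1-\chi(z))e^{-(\theta+1)t}
\]
has a Laplace transform that is analytic and $O(|s|^{-2})$ there. Inverting along $\operatorname{Re}s=-\theta-\varepsilon$ shows that this difference is $O(e^{-(\theta+\varepsilon)t})$, which gives the limit. The uniform bound follows from $g_q(t,z)\le g_q(t,0)$. The equation for $\chi$ is (\ref{res}) with $s=-\theta$.
\end{proof}

\section{Blocking in the full model}\label{block}

The \emph{norm} of a point $s=(x,y)$ will mean $\|s\|=|x|+|y|$, and distances are measured in this norm. Ties between the quantities compared below have probability zero and are ignored.

\head{The blocking rule}
An $H$ ray from $(x,y)$ reaches $(x',y)$ unless it is blocked. It is blocked when there is a $V$ seed $(a,b)$, with $a$ strictly between $x$ and $x'$ and $|b-y|<|a-x|$, whose ray reaches $(a,y)$. The rule for $V$ rays is symmetric. This is the recursion \textsf{block} of \cite{bcm}.

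To a ray from $s$ and a target point $P$, attach the open square
\[
D(s,P)=\{w:\ \|w-P\|<\|s-P\|\}.
\]
A potential blocker lies in $D(s,P)$. The square attached to the blocker and the meeting point is a subset of $D(s,P)$ that omits the blocker. So the recursion terminates, and whether the ray reaches $P$ depends only on the seeds in $D(s,P)$.

Say that a $V$ seed \emph{crosses} if one of its rays reaches the $x$--axis, and that an $H$ seed \emph{crosses} if one of its rays reaches the $y$--axis. Whether a seed crosses depends only on seeds of smaller norm. Let $\tau$ be the smallest norm of a crossing $V$ seed in the half--plane $x<0$. Throughout, the minimum of an empty set is $\infty$.

A test ray growing east from $(-\ell,0)$ reaches the origin exactly when $\tau>\ell$. The test seed itself lies outside the relevant open square, so it does not affect this event. Hence
\begin{equation}\label{tau}
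\bS_\lambda(\ell)=\Pr\{\tau>\ell\}.
\end{equation}

\head{The first crossing}
Use the coordinates $u=y-x$ and $v=y+x$. The relation $s'\prec s$ of Section \ref{half} then reads $|x-x'|<y-y'$. If $s$ is a $V$ seed above the $x$--axis, the seeds that might block its path to that axis are the $H$ seeds above the axis which precede $s$.

\begin{lemma}\label{geo}
Let $J$ be either the half--plane $x<0$ or the whole plane. Call a seed \emph{admissible} if it lies above the $x$--axis and either belongs to $J$ or is a crossing $H$ seed. Let $s\in J$ be a $V$ seed above the $x$--axis.
\begin{itemize}
\item[(i)] If $s$ does not cross, then some admissible seed precedes it.
\item[(ii)] If $s$ has the smallest norm among all crossing $V$ seeds in $J$, then no admissible seed precedes it.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The seed that blocks $s$ precedes it and lies above the axis. If the blocker is outside $J$, then its ray enters $J$, so it is a crossing $H$ seed. In either case it is admissible.

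(ii) Write $s=(x,y)$ and $P=(x,0)$. A point above the axis precedes $s$ if and only if it lies in $D=D(s,P)$. Points of $D$ have smaller norm than $s$, so no $V$ seed in $D\cap J$ crosses. Suppose that $D$ contains admissible seeds, and let $s'=(x',y')$ be the one nearest to $P$.

If $s'$ has type $V$, then it lies in $J$ and does not cross. By (i) it is preceded by an admissible seed. That seed is nearer to $P$ by the triangle inequality, which is a contradiction.

Now let $s'$ have type $H$. Since $s'\prec s$ and $s$ crosses, the ray from $s'$ cannot reach $P'=(x,y')$. It is therefore blocked on the way by a $V$ seed $s''\in D(s',P')$, and
\[
\|s''-P\|\le\|s''-P'\|+y'<\|s'-P'\|+y'=\|s'-P\| .
\]
In particular $s''\in D$. Also $s''\in J$: either the segment from $s'$ to $P'$ lies in $J$, or $s'$ crosses and so is not blocked outside $J$. If $s''$ were below the $x$--axis, it would have to cross in order to block $s'$, and no $V$ seed in $D\cap J$ crosses. So $s''$ is admissible and nearer to $P$ than $s'$, which is again a contradiction.
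\end{proof}

\head{The four quadrants}
Let $Q_1,Q_2,Q_3,Q_4$ be the north--west, north--east, south--east and south--west quadrants. Let $\rho_i$ be the smallest norm of a seed in $Q_i$. Let $\sigma_i^V$ and $\sigma_i^H$ be the smallest norms of crossing seeds of each type in $Q_i$. Thus $\tau=\sigma_1^V\wedge\sigma_4^V$, where $\wedge$ denotes the minimum.

The quadrant $Q_1$ is the wedge $|v|<u$, and on it the norm equals $u$. For $c\in(0,\infty]$ define
\[
\Phi_1^V(c)=\min\{\|s\|:\ s\text{ is a $V$ seed, minimal among the seeds of }Q_1,\ v(s)<c\}.
\]
Define $\Phi_i^V$ for the other quadrants by reflection in the axes. Define $\Phi_i^H$ by reflecting in a diagonal and exchanging the types. The functions $\Phi_i^V$ and $\Phi_i^H$ depend \emph{only on the seeds in $Q_i$}.

Every minimal seed of $Q_1$ has $v$--coordinate at most that of the seed of norm $\rho_1$, and this is less than $\rho_1$. By symmetry, for either type $X$,
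\begin{equation}\label{cut}
\Phi_i^X(c)=\Phi_i^X(c\wedge\rho_i).
\end{equation}

Apply Lemma \ref{geo} with $J=\{x<0\}$. A point $h\in Q_2$ has $u(h)<v(h)=\|h\|$, while a point $s\in Q_1$ has $v(s)<u(s)$. So $h\prec s$ if and only if $\|h\|<v(s)$. Consequently a seed $s\in Q_1$ has no admissible predecessor exactly when it is minimal in $Q_1$ and $v(s)<\sigma_2^H$. The two parts of the lemma now say that
\begin{equation}\label{key}
\sigma_1^V\le\Phi_1^V(\sigma_2^H),\qquad\text{with equality if }\sigma_1^V<\sigma_4^V .
\end{equation}
Together with its mirror image in the $x$--axis, this gives
\begin{equation}\label{two}
\tau=\Phi_1^V(\sigma_2^H)\wedge\Phi_4^V(\sigma_3^H).
\end{equation}

Since $\sigma_4^V\ge\rho_4$, statement (\ref{key}) also gives $\sigma_1^V\wedge\rho_4=\Phi_1^V(\sigma_2^H)\wedge\rho_4$. By (\ref{cut}), it follows that $\Phi_4^H(\sigma_1^V)=\Phi_4^H(\Phi_1^V(\sigma_2^H))$. The symmetries of the square turn this into a general substitution rule. Let $Q_i,Q_j,Q_k$ be consecutive quadrants, in either direction. Let $Y$ be the type whose rays pass between $Q_i$ and $Q_j$, and let $X$ be the other type. Then
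\begin{equation}\label{sub}
\Phi_i^X(\sigma_j^Y)=\Phi_i^X\bigl(\Phi_j^Y(\sigma_k^X)\bigr).
\end{equation}

\head{Breaking the cycle}
Repeated use of (\ref{sub}) in (\ref{two}) produces two chains, which wind round the origin in opposite directions. Let $s_0$ be the seed of smallest norm in the whole plane, and put $r=\|s_0\|$. This seed crosses, because nothing can block it. Every $\sigma$ is at least $r$. So if $s_0\in Q_j$, then (\ref{cut}) allows us to replace the argument of $\Phi_j^V$ or $\Phi_j^H$ by $\infty$. Both chains therefore stop when they meet the quadrant of $s_0$. Writing composition as juxtaposition, we obtain
\begin{equation}\label{table}
\tau=\begin{cases}
r, & s_0\in Q_1\text{ of type }V,\\[2pt]
\Phi_1^V(\infty)\ \wedge\ \Phi_4^V\Phi_3^H\Phi_2^V(r), & s_0\in Q_1\text{ of type }H,\\[2pt]
\Phi_1^V(r)\ \wedge\ \Phi_4^V\Phi_3^H\Phi_2^V(\infty), & s_0\in Q_2\text{ of type }H,\\[2pt]
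\Phi_1^V\Phi_2^H(\infty)\ \wedge\ \Phi_4^V\Phi_3^H(r), & s_0\in Q_2\text{ of type }V.
\end{cases}
\end{equation}
The last three lines use $\sigma_1^H=r$, $\sigma_2^H=r$ and $\sigma_2^V=r$ respectively. The cases $s_0\in Q_3\cup Q_4$ are mirror images. In each of these three lines \emph{every quadrant appears exactly once}, and this is what makes the model solvable.

\section{The ray--length distribution}\label{dist}

The scaling statement in Theorem \ref{main} follows by dilating the plane. So we take $\lambda=2$, which gives the seeds unit intensity in the coordinates $(u,v)$. The part of a quadrant with norm at most $r$ is then empty with probability $e^{-r^2}$.

\begin{lemma}\label{transfer}
Condition $Q_i$ to contain no seed of norm at most $r$. Let $\xi\ge r$ be independent of the seeds in $Q_i$, with $f(t)=\Pr\{\xi>r+t\}$. Then
\[
\Pr\{\Phi_i^V(\xi)>r+t\}=(K_{q,r}f)(t),\qquad
\Pr\{\Phi_i^H(\xi)>r+t\}=(K_{p,r}f)(t).
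\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Phi_1^V$. Put $\ell=r+t$ and $T(c)=\Pr\{\Phi_1^V(c)>\ell\}$. Seeds of norm at most $\ell$ have $v<\ell$, so $T(c)=T(\ell)$ for $c\ge\ell$.

Let $r\le c\le\ell$. If no seed of $Q_1$ has norm at most $c$, the relevant seeds are those in $\{c<u\le\ell,\ -u<v<c\}$, a translate of $\Delta(\ell-c,2c)$. Otherwise the first seed $(u,v)$ has $v<u\le c$. It must then have type $H$, and it leaves a translate of $\Delta(\ell-u,u+v)$ to be examined. Hence
\begin{equation}\label{T}
T(c)=e^{r^2-c^2}g_q(\ell-c,2c)+q\int_r^ce^{r^2-u^2}\int_0^{2u}g_q(\ell-u,z)\,dz\,du .
\end{equation}
Differentiating and using (\ref{pde}), we find $T'(c)=e^{r^2-c^2}g_q'(\ell-c,2c)$. Therefore
\[
\E\,T(\xi)=g_q(t,2r)+\int_r^\ell e^{r^2-c^2}g_q'(\ell-c,2c)\Pr\{\xi>c\}\,dc .
\]
The substitution $c=r+u$ turns this into (\ref{K}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
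With probability $e^{-4\ell^2}$ there is no seed of norm at most $\ell$, and then $\tau>\ell$. Otherwise condition on the position and type of $s_0$. The remaining seeds form a Poisson process on $\{\|s\|>r\}$, and so are independent from one quadrant to another.

Consider one of the last three lines of (\ref{table}). The quadrant of $s_0$ enters through a single term $\Phi_j^X(\infty)$, where $X$ is the type opposite to that of $s_0$. In the coordinates used to define this term, write $s_0=(r,v)$ and $z=r+v\in(0,2r)$. The joint density of $(r,z)$, for a specified quadrant and type, is $qe^{-4r^2}$ for type $H$ and $pe^{-4r^2}$ for type $V$.

The later seeds of $Q_j$ that $s_0$ does not precede, up to norm $r+t$, lie in a translate of $\Delta(t,z)$. So $\Phi_j^X(\infty)>r+t$ has probability $g_q(t,z)$ if $X=V$, and $g_p(t,z)$ if $X=H$. For any other quadrant, Lemma \ref{transfer} with $f=0$ shows that $\Phi_i^V(r)>r+t$ has probability $g_q(t,2r)$, and that $\Phi_i^H(r)>r+t$ has probability $g_p(t,2r)$.

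Each further composition in (\ref{table}) involves a fresh quadrant, so Lemma \ref{transfer} applies to it. The two terms of each minimum involve different quadrants, so they are independent. The conditional probabilities of $\{\tau>\ell\}$ in the four lines of (\ref{table}) are thus
\[
0,\qquad A_zC_{2r},\qquad A_{2r}C_z,\qquad B_zB_{2r},
\]
evaluated at $t=\ell-r$. Integrate against the densities above, and double the result to include $Q_3$ and $Q_4$. By (\ref{tau}) this gives (\ref{formula}).
\end{proof}

\section{The coincidence}\label{coin}

\head{An exact identity}
Keep $\lambda=2$ for the moment. Let $W=\{\tau>\ell\}$, and let $E$ be its mirror image in the $y$--axis. Then $W\cap E$ is the event that no $V$ seed of norm at most $\ell$ crosses.

The $x$--axis cuts the square $\{\|s\|\le\ell\}$ into two triangles. Apply Lemma \ref{geo} and its mirror image with $J$ the whole plane. They show that $W\cap E$ occurs exactly when, in each triangle, all minimal seeds have type $H$. The upper triangle is $\{u\le\ell,\ v\le\ell,\ u+v>0\}$, which apart from its boundary is a translate of $\Delta(2\ell,0)$. Hence $\Pr(W\cap E)=g_q(2\ell,0)^2=S_4(\ell)^2$. For general $\lambda$ this becomes
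\begin{equation}\label{cov}
S_{2\lambda}(\ell)^2-\bS_\lambda(\ell)^2=\Pr(W\cap E)-\Pr(W)\Pr(E).
\end{equation}
So the half model at double intensity would be exact if $W$ and $E$ were independent. The discrepancy found in \cite{bcm} is a measure of their covariance.

\head{Monotonicity}
Change a configuration by adding $H$ seeds and deleting $V$ seeds. We claim that an $H$ ray which reached a point $P$ still does so, and that a $V$ ray which reaches $P$ after the change also did so before.

Use induction on the number of seeds, from either configuration, in $D(s,P)$. Suppose that an $H$ ray is blocked after the change. Its blocker was present before, and by induction reached the meeting point. So the ray was blocked before as well. The argument for a $V$ ray is symmetric, and the claim follows.

Call an event \emph{increasing} if it is preserved by such changes, and \emph{decreasing} if its complement is increasing. The Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{lp} states that two square--integrable functionals have non--negative covariance if both increase when points are added in one part of the space and decrease when points are added in the rest. In particular, increasing events are non--negatively correlated. Both $W$ and $E$ are increasing, so (\ref{cov}) proves Theorem \ref{comp}(a).

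\head{The tail}
Since $\chi(0)=1/q$, Lemma \ref{tail} gives the asymptotics of $S_{2\lambda}$. For the full model take $\lambda=2$, and let $M$ be a bound for $e^{\theta t}g_q(t,z)$. Put $m=(c\wedge\ell)-r$ and $t=\ell-r$ in (\ref{T}). Then
\begin{align*}
e^{\theta t}\,T(c)&\le Me^{\theta m-m^2}+M\int_0^\infty2(r+u)\,e^{\theta u-2ru-u^2}\,du\\
&\le M\Bigl(e^{\theta^2/4}+1+\theta\int_0^\infty e^{\theta u-u^2}du\Bigr),
\end{align*}
the second line following by integration by parts. Thus $e^{\theta t}A_z$, $e^{\theta t}B_z$ and $e^{\theta t}C_z$ are bounded uniformly in $t$, $r$ and $z$.

For fixed $r$ and finite $c$, dominated convergence in (\ref{T}) gives $e^{\theta t}T(c)\to T_\infty(c)$ as $t\to\infty$, where
\[
T_\infty(c)=e^{\theta(c-r)+r^2-c^2}\chi(2c)+q\int_r^ce^{\theta(u-r)+r^2-u^2}\int_0^{2u}\chi(z)\,dz\,du>0 .
\]
The equation $\cL_q\chi=-\theta\chi$ yields $T_\infty'(c)=e^{\theta(c-r)+r^2-c^2}\chi'(2c)$. So whenever the variable $\xi$ of Lemma \ref{transfer} is almost surely finite, $e^{\theta t}(K_{q,r}f)(t)$ converges to the positive number
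\[
\E\,T_\infty(\xi)=\chi(2r)+\int_0^\infty e^{\theta u-2ru-u^2}\chi'(2r+2u)f(u)\,du=:k_r(f).
\]
This applies to $f=g_p(\cdot,z)$ and to $f=K_{p,r}g_q(\cdot,z)$. Indeed, both tend to zero, by the bounds above with $p$ and $q$ exchanged. Put
\[
B^*_z=k_r\bigl(g_p(\cdot,z)\bigr),\qquad C^*_z=k_r\bigl(K_{p,r}g_q(\cdot,z)\bigr).
\]
Multiply (\ref{formula}) by $e^{2\theta\ell}=e^{2\theta r}e^{2\theta(\ell-r)}$. The integrand is then dominated by a constant multiple of $e^{2\theta r-4r^2}$. Hence $e^{2\theta\ell}\bS_2(\ell)$ converges to
\begin{equation}\label{kappa}
\kappa_q=2\int_0^\infty e^{2\theta r-4r^2}\int_0^{2r}
\bigl[q\chi(z)C^*_{2r}+q\chi(2r)C^*_z+pB^*_zB^*_{2r}\bigr]\,dz\,dr>0 .
\end{equation}
Part (a) gives $\kappa_q\le1/q$, and rescaling completes the proof of Theorem \ref{comp}(b).

\vspace{.2cm}
{\sc Remark:} \emph{The two rays of a seed depend on disjoint regions, so their lengths are independent \cite{bcm,et}. The length of a whole segment is therefore the sum of two independent copies of $\bL$, and Theorem \ref{main} determines its law. By Theorem \ref{comp}(b) and convolution, its tail is asymptotic to $\kappa_q^2\,\mu\ell\,e^{-\mu\ell}$, where $\mu=\theta\sqrt{2\lambda}$. This identifies the exponent lying between the bounds of \cite{et}, and shows that the segment length is not exponentially distributed.}

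\head{The mean when $q=\frac12$}
The upper bound in Theorem \ref{comp}(c) follows from part (a) and the half--model mean $\pi/(\sqrt\lambda\,\Gamma(\frac34)^2)$ of \cite{bcm}.

For the lower bound, note that $\tau$ is finite by part (b), so it is the norm of exactly one seed. The Mecke formula \cite[Theorem 4.1]{lp} therefore gives
\[
1=\frac\lambda2\int_{x<0}\Pr\{\tau>\|s\|\text{ and a $V$ ray from $s=(x,y)$ reaches }(x,0)\}\,dx\,dy .
\]
The first event here is increasing and the second is decreasing. By Harris--FKG and the symmetry between the two types, the integrand is at most $\bS_\lambda(\|s\|)\bS_\lambda(|y|)$. Hence
\[
1\le\lambda\int_0^\infty\bS_\lambda(\ell)\int_0^\ell\bS_\lambda(y)\,dy\,d\ell=\frac\lambda2\,\bigl(\E(\bL)\bigr)^2 .
\]
This completes the proof of Theorem \ref{comp}.

\section{Concluding comment}

The ray--length law of the full rectangular model is built from the same Hermite functions as that of the half model, through the finite formula (\ref{formula}). The mean is given exactly by the integral of that formula, or by the series (\ref{mean}) below. We have not reduced it to Gamma functions, as is possible in the half model, nor have we evaluated it numerically. Lemma \ref{geo} depends on there being only two directions of growth, and our method says nothing about Gilbert's isotropic model.

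\section*{Appendix: A recurrence for the full model}

Expand $A_z(t)$, $B_z(t)$ and $C_z(t)$, which are entire in $(t,r,z)$, as series in $t^n/n!$. Call the coefficients $\alpha_n$, $\beta_n$ and $\gamma_n$. For a function $\varphi$ of $z$, write $\varphi^\circ=\varphi(2r)$ and $\varphi^\bullet=\int_0^{2r}\varphi(z)\,dz$. Then $\alpha_0=\beta_0=\gamma_0=1$, and
\begin{align*}
\alpha_{n+1}&=\cL_q\alpha_n,\\
\beta_{n+1}&=(\partial_r+\cL_p-2r)\beta_n+qz\,\alpha_n^\circ+q\,\alpha_n^\bullet,\\
\gamma_{n+1}&=(\partial_r+\cL_q-4r)\gamma_n+pz\,\beta_n^\circ+p\,\beta_n^\bullet+2qr\,\alpha_n^\circ+q\,\alpha_n^\bullet .
\end{align*}

The first line is (\ref{pde}). For the others, write $K_{q,r}f=A^\circ+\Lambda f$, where $\Lambda$ is linear and commutes with $\cL_p$ and $\cL_q$. Let $\cD=\partial_r-\partial_t$, the derivative in $r$ at fixed $\ell=r+t$. Suppose that $f$ depends smoothly on $(t,r)$ and equals $1$ at $t=0$. Differentiating the last display in the proof of Lemma \ref{transfer} and using (\ref{pde}), we get
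\begin{equation}\label{D}
\cD K_{q,r}f=2rK_{q,r}f-qA^\bullet+\Lambda\cD f .
\end{equation}
Take $f=g_p(\cdot,z)$, so that $\cD f=-\cL_pf$ and $\Lambda f=B-A^\circ$. As $\cL_p1=-qz$, equation (\ref{D}) becomes
\[
\cD B=(2r-\cL_p)B-qzA^\circ-qA^\bullet ,
\]
which is the second line. Next take $f=K_{p,r}g_q(\cdot,z)$. The last equation, with $p$ and $q$ exchanged, reads $\cD f=(2r-\cL_q)f-pz\,g_p^\circ-p\,g_p^\bullet$. Insert this in (\ref{D}) and use
\[
\Lambda f=C-A^\circ,\qquad \Lambda g_p^\circ=B^\circ-A^\circ,\qquad \Lambda g_p^\bullet=B^\bullet-2rA^\circ .
\]
The result is the third line.

All the coefficients are polynomials, so (\ref{formula}) can be integrated term by term using beta integrals. For example, when $q=\frac12$ its inner integral is, with $t=\ell-r$,
\begin{multline*}
r\Bigl[3-\bigl(\tfrac{11}2rt+\tfrac52t^2\bigr)
+\bigl(\tfrac{13}2r^2t^2+\tfrac{145}{24}rt^3+\tfrac{67}{48}t^4\bigr)\\
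-\bigl(\tfrac{93}{16}r^3t^3+\tfrac{823}{96}r^2t^4+\tfrac{323}{80}rt^5+\tfrac{301}{480}t^6\bigr)+\cdots\Bigr].
\end{multline*}
After rescaling to $\lambda=1$, this gives
\[
\bS_1(\ell)=1-\tfrac12\ell^2+\tfrac16\ell^4-\tfrac{32}{720}\ell^6+\tfrac{17}{1680}\ell^8-\cdots .
\]
The first four terms agree with those computed directly in \cite{bcm}.

Finally, let $\h_n$ be the probability that $\tau>\ell$, given that $n$ seeds have norm at most $\ell$. As in \cite{bcm},
\[
\bS_\lambda(\ell)=e^{-2\lambda\ell^2}\sum_{n\ge0}\h_n\frac{(2\lambda\ell^2)^n}{n!},
\]
and integration gives
\begin{equation}\label{mean}
\E(\bL)=\frac1{2\sqrt{2\lambda}}\sum_{n\ge0}\frac{\h_n\,\Gamma(n+\frac12)}{n!}.
\end{equation}
The numbers $\h_n$ were estimated by simulation in \cite{bcm}, apart from the first four. The recurrence determines each of them exactly, as a polynomial in $q$ with rational coefficients. For $q=\frac12$ the sequence begins
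\[
1,\quad\tfrac34,\quad\tfrac7{12},\quad\tfrac7{15},\quad\tfrac{1283}{3360}.
\]

\end{document}
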